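\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathsf k}
\newcommand{\Po}{\mathsf P}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\slant}{\mathrm{slant}}
\newcommand{\HH}{\mathrm H}
\newcommand{\fa}{\mathfrak a}

\title[Asymptotic additivity of maximal shifts]{A short proof of the asymptotic additivity of the maximal shifts of the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Limbu, \c Sega and Vraciu proved that the maximal shifts of the residue field are eventually additive over Golod rings and over Golod images of quadratic complete intersections, so that the slant of such a ring is a limit. We give a short, self-contained proof, valid for Golod images of any Koszul algebra. It rests on a recursion for the shifts that is read directly from the definition of a Golod homomorphism. A separate argument shows that the slant of every singular standard graded algebra is a limit.
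\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field $\kk$, and let $R=S/I$, where $I$ is a nonzero homogeneous ideal containing no linear forms. The \emph{maximal shifts} and the \emph{slant} of $R$ are
\[
t_i=t_i^R(\kk)=\max\{j\colon \Tor_i^R(\kk,\kk)_j\ne0\}
\qquad\text{and}\qquad
\slant(R)=\sup_{i\ge1}\frac{t_i}{i}\,.
\]
The ring $R$ is Koszul precisely when $t_i=i$ for all $i$. Otherwise $t_i-i$ is unbounded \cite{AP}, although the slant is finite; see \cite{Ba} and \cite[Corollary 1.3]{ACI}.

Suppose that there is a surjective Golod homomorphism $P\to R$, where $P$ is either $S$ or a complete intersection of quadrics. Limbu, \c Sega and Vraciu \cite[Theorem 6.5]{LSV} proved that for some $a\ge1$ one has
\[
t_i=t_{i-a}+t_a\quad\text{for all } i\gg0,
\qquad\text{and}\qquad
\slant(R)=\lim_{i\to\infty}\frac{t_i}{i}=\lim_{i\to\infty}\frac{t_i-1}{i-1}\,.
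\]
Their proof, the only one we know of, first shows that the slant is attained. This step combines a rationality theorem for Poincar\'e series \cite[Proposition 5.18]{AKM} with an analysis of the slants of products and inverses of power series \cite[3.1, 3.4, 3.5, 3.7]{LSV}. The Poincar\'e series of $\kk$ is then expanded, and $t_i$ is identified with the optimum of a knapsack problem, in two cases according to the type of $P$ \cite[6.3]{LSV}. A periodicity result for that problem finishes the argument \cite[6.2]{LSV}.

In Theorem \ref{t:main} we prove the same statement for every Koszul algebra $P$. We clear the denominator in the Golod formula instead of expanding it. This leaves an identity without minus signs, and taking degrees turns it into a recursion for $t_i$. The recursion gives at once an upper bound $t_i\le bi/a$ and a lower bound $t_i\ge t_{i-a}+b$, and these force additivity. No rationality theorem, calculus of power series or optimization problem is needed, and both types of $P$ are handled together.

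Two ingredients are known, and we include their proofs. Lemma \ref{l:reg} is due to Avramov and Eisenbud \cite{AE}. Lemma \ref{l:seq} isolates the monotonicity argument of Gilmore and Gomory \cite{GG}, which also underlies \cite[Lemma 6.2]{LSV}; a closely related statement is \cite[Problem 6]{IMO}. Inductive upper bounds on shifts like ours appear in \cite{Ba} and \cite[Proposition 1.2]{ACI}.

Finally, Section \ref{s:general}, which is not used in the proof of Theorem \ref{t:main}, examines what remains true without the Golod hypothesis. We show in Theorem \ref{t:general} that the slant is always a limit, and that eventual additivity holds exactly when the slant is attained.

\section{Preliminaries}

We keep the notation $S$, $R$ and $t_i$ from the introduction. Let $P$ be a commutative standard graded $\kk$-algebra and $M$ a finitely generated graded $P$-module. We set
\[
\Po^P_M(t,u)=\sum_{i,j}\dim_\kk\Tor_i^P(M,\kk)_j\,t^iu^j
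\qquad\text{and}\qquad
\reg_P(M)=\sup_{i\ge0}\{t_i^P(M)-i\},
\]
where $t_i^P(M)$ is the degree in $u$ of the coefficient of $t^i$ in $\Po_M^P$, with $\deg 0=-\infty$.

Since $R$ is singular, the minimal free resolution of $\kk$ over $R$ is infinite. By minimality, the $t_i$ are thus integers with $t_0=0$ and $t_i\ge i$.

\begin{chunk}
The algebra $P$ is \emph{Koszul} if $t_i^P(\kk)\le i$ for all $i\ge 0$. This holds for $S$, and for its quotient by a regular sequence of $c$ quadrics, where $\Po_\kk^P=(1+tu)^n/(1-t^2u^2)^c$ by \cite{Ta}.
\end{chunk}

\begin{chunk}
A surjective homomorphism of graded $\kk$-algebras $P\to R$ is \emph{Golod} if
\[
\Po_\kk^R=\frac{\Po_\kk^P}{1-t(\Po_R^P-1)}\,,
\]
or, equivalently, if
\begin{equation}\label{e:golod}
\Po_\kk^R=\Po_\kk^P+t(\Po_R^P-1)\,\Po_\kk^R.
\end{equation}
The ring $R$ is \emph{Golod} if $S\to R$ is Golod.
\end{chunk}

The next lemma is trivial for $P=S$, where resolutions are finite.

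\begin{lemma}[\cite{AE}]\label{l:reg}
If $P$ is Koszul, then $\reg_P(P/\fa)<\infty$ for every homogeneous ideal $\fa\subsetneq P$.
\end{lemma}

\begin{proof}
Suppose not, and take a maximal counterexample $\fa$. Since $P/\fa\ne\kk$, there is a linear form $x\notin\fa$. In the exact sequence
\[
0\to \big(P/(\fa:x)\big)(-1)\xrightarrow{\ x\ }P/\fa\to P/(\fa,x)\to0
\]
the last module has finite regularity. If $(\fa:x)\ne\fa$, then so does the first, and hence so does $P/\fa$. If $(\fa:x)=\fa$, then the first map induces zero on $\Tor^P(-,\kk)$, so $\Tor^P(P/\fa,\kk)$ embeds in $\Tor^P(P/(\fa,x),\kk)$. Either way $\reg_P(P/\fa)<\infty$, a contradiction.
\end{proof}

\section{Asymptotic additivity of maximal shifts}

In this section we prove the main theorem. We first record the two inequalities that make a sequence eventually additive.

\begin{lemma}\label{l:seq}
Assume that $a\ge1$ and $b$ are integers such that
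\[
t_i\le \frac ba\,i\quad\text{for all } i\ge0
\qquad\text{and}\qquad
t_i\ge t_{i-a}+b\quad\text{for all } i\ge a.
\]
Then $t_i=t_{i-a}+t_a$ for all $i\gg0$, and $\slant(R)=b/a=\lim_{i\to\infty}t_i/i$.
\end{lemma}

\begin{proof}
Taking $i=a$ gives $t_a=b$, and so $\slant(R)=b/a$. The integers $e_i=bi-at_i$ satisfy
\[
e_i\ge0\qquad\text{and}\qquad e_{i-a}-e_i=a(t_i-t_{i-a}-t_a)\ge0.
\]
They are therefore eventually constant on each of the $a$ residue classes modulo $a$, which is the asserted additivity. In particular they are bounded, so $t_i/i=b/a-e_i/(ai)$ tends to $b/a$.
\end{proof}

\begin{theorem}\label{t:main}
Let $P\to R$ be a surjective Golod homomorphism with $P$ Koszul; for instance, $P$ may be $S$ or a complete intersection of quadrics.
\begin{enumerate}
\item There is an integer $a\ge1$ such that $t_i=t_{i-a}+t_a$ for all $i\gg0$.
\item $\displaystyle \slant(R)=\lim_{i\to\infty}\frac{t_i}{i}=\lim_{i\to\infty}\frac{t_i-1}{i-1}$.
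\end{enumerate}
\end{theorem}

\begin{proof}
For $p\ge2$ set $d_p=t^P_{p-1}(R)$. The series $\Po_\kk^P$, $\Po_R^P-1$ and $\Po_\kk^R$ have non-negative coefficients, so nothing cancels on the right of \eqref{e:golod}. Comparing the degrees in $u$ of the coefficients of $t^i$, we get
\begin{equation}\label{e:rec}
t_i=\max\big\{\,t_i^P(\kk),\ \ d_2+t_{i-2},\ \ d_3+t_{i-3},\ \dots,\ d_i+t_0\,\big\}.
\end{equation}
Set $\sigma=\sup\{1,\,d_2/2,\,d_3/3,\dots\}$. Lemma \ref{l:reg} says that $d_p-p$ is bounded above, so for each $\varepsilon>0$ only finitely many ratios $d_p/p$ exceed $1+\varepsilon$. Hence either $\sigma=1$, or $\sigma=d_a/a$ for some $a\ge2$.

Since $t_i^P(\kk)\le i\le\sigma i$ and $d_p\le\sigma p$, induction on $i$ in \eqref{e:rec} yields $t_i\le\sigma i$ for all $i$. If $\sigma=1$, then $t_i=i$ for all $i$ and both assertions are clear. If $\sigma=d_a/a$, then \eqref{e:rec} also gives $t_i\ge t_{i-a}+d_a$ for $i\ge a$, and Lemma \ref{l:seq} applies with $b=d_a$. It yields (1) and the first equality in (2), and the second equality follows from the first.
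\end{proof}

\begin{remark}
The proof identifies the slant as
\[
\slant(R)=\max\Big\{1,\ \frac{t_p^P(R)}{p+1}\colon p\ge1\Big\}.
\]
For $P=S$ this is the formula for Golod rings in \cite[Theorem 3.9]{LSV}. If $\sigma>1$ and $a$ is chosen as small as possible, then \eqref{e:rec} shows that $t_i<\sigma i$ for $0<i<a$. Thus $a$ is the first index at which the slant is attained, which is the period found in \cite{LSV}.
\end{remark}

\section{Maximal shifts over arbitrary rings}\label{s:general}

In this section we make no Golod assumption on $R$. The inequality $t_i\ge t_{i-a}+b$ now comes from a factor $(1-t^au^b)^{-1}$ in the product decomposition of $\Po_\kk^R$, and the point is to show that such factors detect the slant. Factors of this kind are used in \cite{Fe} to prove that certain modules have infinite regularity.

\begin{chunk}
We recall some facts from \cite[\S7.2]{Av98}; the graded versions are stated in \cite[\S3]{ACI}. Let $S[Y]$ be a minimal model of $R$ over $S$, and set $\kk[Y]=\kk\otimes_SS[Y]$. Each variable $y\in Y$ has a homological degree $|y|\ge1$ and an internal degree $\deg y$, and there are finitely many variables of each homological degree. We call $y$ even or odd according to the parity of $|y|$. The DG algebra $\kk[Y]$ is polynomial on the even variables and exterior on the odd ones. Its differential preserves internal degrees and satisfies $\partial Y\subseteq(Y)^2$, and its homology is $\Tor^S(R,\kk)$. The variables with $|y|=1$ correspond to the minimal generators of $I$. By \cite[7.2.6]{Av98},
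\begin{equation}\label{e:prod}
\Po_\kk^R=(1+tu)^n\prod_{y\text{ even}}\big(1+t^{|y|+1}u^{\deg y}\big)\prod_{y\text{ odd}}\big(1-t^{|y|+1}u^{\deg y}\big)^{-1}.
\end{equation}
We set $s(y)=\deg y/(|y|+1)$.
\end{chunk}

The next proof examines how a power of an even variable becomes a boundary. This idea comes from work on the non-vanishing of deviations \cite{Ha,Av99}; see also the notion of weak category in \cite{AI}.

\begin{lemma}\label{l:odd}
For every even variable $y$ there is an odd variable $z$ with $s(z)\ge s(y)$.
\end{lemma}

\begin{proof}
Set $h=|y|$, and let $\tau\ge1$ be the largest value of $s(v)$ over the odd variables $v$ with $|v|<h$. We may assume $s(y)>\tau$. Call a quotient DG algebra $A$ of $\kk[Y]$ \emph{bounded} if there is a constant $c$ with $\HH_i(A)_j=0$ whenever $j>\tau i+c$.

We claim that $C=\kk[Y]/(v\colon |v|<h)$ is bounded. The algebra $\kk[Y]$ is bounded, as its homology is finite dimensional. We factor out the variables with $|v|<h$ one at a time, in order of non-decreasing homological degree. At each step we have a bounded algebra $A$, in which the next variable $v$ is a cycle because $\partial v$ involves only earlier variables. Set $B=A/vA$. The complex $vA$ is a shifted copy of $A$ if $v$ is even, and of $B$ if $v$ is odd. We thus get exact sequences
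\[
\HH_i(A)_j\to\HH_i(B)_j\to\HH_{i-|v|-1}(D)_{j-\deg v}\,,
\]
with $D=A$ if $v$ is even and $D=B$ if $v$ is odd. In the first case $B$ is bounded, with constant $c+\deg v$. In the second case $\deg v\le\tau(|v|+1)$, and induction on $i$ shows that $B$ is bounded with constant $c$. This proves the claim.

The variable $y$ is a cycle in $C$ and $\deg y>\tau h$, so a high power of $y$ is a boundary in $C$. Let $\pi\colon C\to\kk[y]$ be the algebra map that sends all other variables to zero. Then $\pi\partial\ne0$, so by the Leibniz rule $\pi(\partial z)\ne0$ for some variable $z$. Being bihomogeneous, $\pi(\partial z)$ is a scalar multiple of some $y^m$, and $m\ge2$ because $\partial z\in(Y)^2$. Hence $|z|=mh+1$ is odd, and
\[
s(z)=\frac{m\deg y}{mh+2}\ge\frac{m\deg y}{mh+m}=s(y).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:general}
The following hold for every singular standard graded algebra $R$.
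\begin{enumerate}
\item $\slant(R)=\lim_{i\to\infty}t_i/i$.
\item There is an integer $a\ge1$ with $t_i=t_{i-a}+t_a$ for all $i\gg0$ if and only if $\slant(R)=t_r/r$ for some $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\sigma=\sup\{s(z)\colon z\text{ odd}\}$. We have $\sigma\ge1$ since $I\ne0$, and $s(y)\le\sigma$ for all $y\in Y$ by Lemma \ref{l:odd}. By \eqref{e:prod}, each monomial of $\Po_\kk^R$ is a product of monomials of the form $tu$ and $t^{|y|+1}u^{\deg y}$. Thus $t_i\le\sigma i$ for all $i\ge1$.

Let $z$ be an odd variable, and set $a=|z|+1$ and $b=\deg z$. By \eqref{e:prod}, the series $(1-t^au^b)\Po_\kk^R$ has non-negative coefficients, so
\begin{equation}\label{e:super}
t_i\ge t_{i-a}+b\qquad\text{for all } i\ge a.
\end{equation}

(1) Iterating \eqref{e:super} gives $t_i\ge\lfloor i/a\rfloor b$, so $\liminf t_i/i\ge s(z)$ for every odd $z$. Therefore
\[
\sigma\le\liminf_{i\to\infty} t_i/i\le\limsup_{i\to\infty} t_i/i\le\slant(R)\le\sigma.
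\]

(2) Additivity with period $a$ gives $\lim t_i/i=t_a/a$, so $\slant(R)=t_a/a$ by (1). Conversely, assume $t_r=\sigma r$ for some $r\ge1$. If $\sigma=1$, then $t_i=i$ for all $i$ and we are done. If $\sigma>1$, write $t^ru^{t_r}$ as a product of monomials as above. Each factor $t^pu^q$ has $q\le\sigma p$, so equality holds for each of them. Hence $s(z)=\sigma$ for some variable $z$, which we may take to be odd by Lemma \ref{l:odd}. In view of \eqref{e:super}, Lemma \ref{l:seq} applies.
\end{proof}

\begin{remark}
The slant is attained when $I$ is a monomial ideal \cite[Proposition 3.7 and Remark 3.8]{LSV} and when $R_{\geqslant3}=0$ \cite[Proposition 3.6]{LSV}. The maximal shifts are therefore eventually additive in these cases as well. We do not know whether the slant is attained for every $R$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Av98} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, Basel, 1998, 1--118.

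\bibitem{Av99} L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999), 455--487.

\bibitem{ACI} L.~L. Avramov, A. Conca and S.~B. Iyengar, \emph{Free resolutions over commutative Koszul algebras}, Math. Res. Lett. 17 (2010), 197--210.

\bibitem{AE} L.~L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra 153 (1992), 85--90.

\bibitem{AI} L.~L. Avramov and S. Iyengar, \emph{Andr\'e--Quillen homology of algebra retracts}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 431--462.

\bibitem{AKM} L.~L. Avramov, A.~R. Kustin and M. Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra 118 (1988), 162--204.

\bibitem{AP} L.~L. Avramov and I. Peeva, \emph{Finite regularity and Koszul algebras}, Amer. J. Math. 123 (2001), 275--281.

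\bibitem{Ba} J. Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. 1183, Springer, Berlin, 1986, 79--100.

\bibitem{Fe} L. Ferraro, \emph{Modules of infinite regularity over commutative graded rings}, arXiv:1801.08207.

\bibitem{GG} P.~C. Gilmore and R.~E. Gomory, \emph{The theory and computation of knapsack functions}, Oper. Res. 14 (1966), 1045--1074.

\bibitem{Ha} S. Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987), 646--653.

\bibitem{IMO} \emph{Problems of the 51st International Mathematical Olympiad}, 2010.

\bibitem{LSV} D. Limbu, L.~M. \c Sega and A. Vraciu, \emph{A study of maximal shifts in the minimal graded free resolution of the residue field}, arXiv:2606.07456.

\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

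\end{thebibliography}

\end{document}
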